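\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{\bf The Number of Elliptic Curves in Non-primitive Classes on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic number of integral elliptic curves through a general point in the class $rL$ on a very general K3 surface of degree $L^2=2n$. For every $n$ it is asymptotic, as $r\to\infty$, to the G\"ottsche-Yau-Zaslow number times $\kappa_ne^{-\lambda_nr}$, where $\lambda_n$ has order $n^{-23/4}$. As $n\to\infty$, the G\"ottsche-Yau-Zaslow number is asymptotically correct precisely when $r=o(n^{23/4})$. We show that rational tails enter the family GW-invariants through a single change of variable, and we estimate it by specializing to an elliptic K3 surface.
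\end{abstract}

Let $X$ be a very general complex K3 surface with a primitive polarization $L$ of degree $L^2=2n$. We write $V(n,r)$ for the number of reduced irreducible curves of geometric genus one in $|rL|$ passing through a very general point. Put $\sigma(k)=\sum_{d|k}d$ and define $N_0(m)$ and $N_1(m)$ by
\[
\sum_mN_0(m)\,t^{m+1}=\prod_{l\ge1}(1-t^l)^{-24},\qquad
\sum_mN_1(m)\,t^{m+1}=\Big(\sum_{k\ge1}k\,\sigma(k)\,t^k\Big)\prod_{l\ge1}(1-t^l)^{-24}.
\]
For the class $rL$, of index $r$, the G\"ottsche-Yau-Zaslow formula \cite{yz,go} gives the value $N_1(r^2n)$. When $r=1$ this equals $V(n,1)$, by Bryan and Leung \cite{bl}. Lee and Leung \cite{ll} computed the genus one family GW-invariant with a point constraint for $r=2$. Oberdieck \cite[Proposition 2]{py}, using \cite{kmps,pt}, extended their theorem to every index: if $A$ has index $r$ and $A^2=2r^2n>0$, then
\begin{equation}\label{mcf}
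GW^{\cH}_{A,1}=\sum_{k|r}k\,N_1(r^2n/k^2).
\end{equation}
The analogous formula in all genera is derived in \cite{op} from a conjectural GW/PT correspondence.

These theorems settle the count of maps. They leave the count of curves open, because for $r>1$ the invariant also counts reducible curves. We determine $V(n,r)$ asymptotically, without any assumption on the singularities of the curves in $X$. The symbols $O$, $\lesssim$ and $\asymp$ involve absolute constants unless we say otherwise.

\begin{theorem}\label{main}
There are positive numbers $\lambda_n\asymp n^{-23/4}$ and $\kappa_n=1+O(n^{-23/4})$ with the following properties.
\begin{enumerate}
\item[(a)] For every $n\ge1$,
\[
V(n,r)\,\sim\,\kappa_n\,e^{-\lambda_nr}\,N_1(r^2n)\qquad\text{as }r\to\infty .
\]
\item[(b)] There is an absolute constant $C$ such that, for all $n,r\ge1$,
\[
\Big|\frac{V(n,r)}{N_1(r^2n)}-e^{-\lambda_nr}\Big|\le C\lambda_ne^{C\lambda_nr}
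\qquad\text{and}\qquad \frac{V(n,r)}{N_1(r^2n)}\le\frac C{\lambda_nr}.
\]
\end{enumerate}
In particular, as $n\to\infty$ we have $V(n,r)\sim N_1(r^2n)$ if and only if $r=o(n^{23/4})$.
\end{theorem}

Thus the G\"ottsche-Yau-Zaslow formula is asymptotically enumerative for every fixed index. On a fixed surface the true count is asymptotic to a constant times $r^{-21/2}e^{(4\pi\sqrt n-\lambda_n)r}$, which is exponentially smaller than the formula. Both facts come from an exact relation between maps and curves.

\begin{theorem}\label{exact}
For each $n$ there is a series $\Psi(t)=1+\sum_{b\ge1}\Psi_bt^b$ with non-negative integer coefficients such that
\begin{equation}\label{rel}
\sum_{r\ge1}GW^{\cH}_{rL,1}\,t^r=\sum_{r,k\ge1}\sigma(k)\,V(n,r)\,\big(t\,\Psi(t)^{2n}\big)^{kr}.
\end{equation}
Moreover $\Psi_1=N_0(n)$, and $\Psi_b\lesssim b^2N_0(b^2n)$ for all $b,n\ge1$.
\end{theorem}

The constant $\lambda_n$ is $2n\log\Psi(e^{-4\pi\sqrt n})$. The coefficient of $t^2$ in \eqref{rel}, combined with the theorem of \cite{ll}, gives
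\[
V(n,2)=N_1(4n)-N_1(n)\big(1+2nN_0(n)\big).
\]
On a double plane, for instance, $V(1,2)=29970$ while $N_1(4)=49440$. Corrections of this kind for rational curves of index two were found by Gathmann \cite{ga} and Wu \cite{wu}; see \cite{de} for a survey which includes elliptic curves of index two. For general index, existence theorems for curves of low genus are proved in \cite{c1,cgl}.

The difficulty for large index is that the rational curves in $|rL|$ are not known to be nodal, and that they occur in stable maps with arbitrary multiplicities. We bound the contributions of such maps without computing them. Accordingly we do not obtain a closed formula for $\Psi$ or for $\lambda_n$. We also do not claim that the elliptic curves being counted are nodal; they are immersed. The use of an elliptic K3 surface follows \cite{bl}, and Chen's nodality theorem \cite{c2} is used for primitive classes only.

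Section 1 describes local contributions to family GW-invariants and shows that a rational tail cannot be smoothed inside a fixed surface. Section 2 proves a product formula for tails, and with it \eqref{rel}. In section 3 we bound the tails by specialization, completing the proof of Theorem \ref{exact}. Theorem \ref{main} is proved in section 4.

\section{Local Contributions to Family GW-Invariants}

Let $(Y,\Omega)$ be a holomorphic symplectic surface, not necessarily compact. Let $\cM(Y,p)$ be the analytic space of non-constant genus one stable maps with one marked point, which is sent to $p\in Y$. After a Hermitian metric is chosen, each $\alpha\in\cH=\operatorname{Re}(\C\Omega)$ defines an almost complex structure $J_\alpha$ as in \cite{le}. If $\alpha\ne0$, a pointwise calculation shows that $\alpha$ has non-zero integral over every non-constant $J_\alpha$-holomorphic map. Hence all solutions of the family equation near $\cM(Y,p)$ have $\alpha=0$.

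A compact open subset $Z\subset\cM(Y,p)$ is therefore an isolated compact part of the zero set of a Fredholm section of index zero. The virtual cycle construction \cite{lt} assigns to it a \emph{contribution} $c(Z)\in\mathbb Q$. On a K3 surface, the maps of class $A$ together contribute $GW^{\cH}_{A,1}$, which is also the reduced invariant of algebraic geometry (cf.\ \cite{bl,le,mp}). We use three standard properties.

\begin{enumerate}
\item[(C1)] The contribution is additive and local. In particular it is unchanged under an \'etale symplectic map $Y'\to Y$ which identifies $Z'\subset\cM(Y',p')$ with $Z$.
\item[(C2)] Suppose $(Y,\Omega,p)$ moves in a holomorphic family on which the period of $\Omega$ over the class of $Z$ stays zero. On each nearby fiber the maps near $Z$ form a compact open set with contribution $c(Z)$.
\item[(C3)] An unramified stable map whose marked point $e_0$ lies on a smooth elliptic component is isolated and contributes $1$.
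\end{enumerate}
In (C3) the normal bundle is the dualizing sheaf $\omega$ of the domain. We have $H^0(\omega(-e_0))=0$, and $\cH$ maps isomorphically onto $H^1(\omega(-e_0))\cong\C$, so the zero is transverse and positive.

\begin{lemma}\label{general}
The surface $Y$ contains countably many rational curves. If $p$ is very general, every element of $\cM(Y,p)$ consists of an immersion $u:(E,e_0)\to(Y,p)$ of a smooth elliptic curve, with trees of rational curves attached. The immersion is transverse to all rational curves and avoids their singular points and mutual intersections. The point $p$ is a smooth point of $u(E)$.
\end{lemma}

\begin{proof}
The maps from smooth curves of genus at most one form countably many irreducible families. Let $F$ be a one-parameter family, with parameter $\tau$, which dominates $Y$, and write $F^*\Omega=\alpha_\tau\wedge d\tau$. For general $\tau$ the holomorphic one-form $\alpha_\tau$ on the fiber is not zero. So the fiber has genus one, $\alpha_\tau$ has no zeros, and $F$ is \'etale along the fiber.

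It follows that rational curves do not move. It also follows that the general member of a dominating family is immersed, avoids a given point, and is transverse to a given rational curve. Hence the maps which violate one of our countably many conditions sweep out a countable union of curves. So do the singular points of the immersed elliptic curves, which move in one-dimensional families. Take $p$ outside these curves and outside the rational curves.
\end{proof}

\begin{lemma}\label{nosmooth}
Let $T$ be a finite union of rational curves in a holomorphic symplectic surface $U$. Let $B\subset U$ be a holomorphic disc meeting $T$ in a single point $o$, which is a smooth point of $T$, and transversally. Attach to $B$ at $o$ a non-constant one-pointed genus zero stable map with image in $T$. In any holomorphic deformation of the resulting map to $U$, the node at $o$ persists and the attached tree keeps its image cycle.
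\end{lemma}

\begin{proof}
Let $F$ be a deformation with parameter $\tau$. Rational curves do not move, so the non-constant compact components map into $T$. It suffices to show that the node persists. Suppose it does not, and let $B_\tau$, $\tau\neq0$, be the component containing the boundary. It is a disc.

If $B_\tau$ absorbed only contracted components, stability would give two distinct points of $B_\tau$ carrying non-constant trees. Both would map to $T$, whereas $B_\tau$ would meet $T$ only once. So the limit of $B_\tau$ contains the component of $T$ through $o$ with some multiplicity $m\ge1$.

Take coordinates at $o$ with $\Omega=dx\wedge dy$, $T=\{x=0\}$ and $B=\{y=0\}$. The image of $B_\tau$ has a local equation which reduces to $x^my$ at $\tau=0$. Near a small circle $|y|=\epsilon$ it is given by a Weierstrass polynomial $x^m+\sum c_k(y,\tau)x^{m-k}$. The $c_k$ are not all zero, since $B_\tau$ does not map into $T$. Put $a=\min_k\operatorname{ord}_\tau(c_k)/k>0$. All roots over the circle satisfy $|x|\le K|\tau|^a$ for some $K$. Near a general point of the circle one root has a Puiseux expansion
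\begin{equation}\label{sheet}
x=\tau^a\big(v(y)+o(1)\big),\qquad v\ne0 .
\end{equation}

Counting zeros in $|y|<\epsilon$ shows that the curve is a graph $y=y(x,\tau)$ over the annulus $K|\tau|^a<|x|\le\epsilon$. Shrink $B_\tau$ so that its boundary is the circle $|x|=\epsilon$ on this graph. The annulus separates the boundary from the sheets over $|y|=\epsilon$. By Gr\"otzsch's modulus inequality, we can identify $B_\tau$ with the unit disc so that these sheets lie in $|z|=O(|\tau|^a)$.

Now write $F^*\Omega=\alpha_\tau\wedge d\tau/\tau$, and $\alpha_\tau=dH_\tau$ on the disc $B_\tau$. On the boundary $\alpha_\tau=\tau\,\partial_\tau y\,dx=O(|\tau|)$. So we may take $H_\tau=O(|\tau|)$ on all of $B_\tau$, by the maximum principle. By Schwarz's lemma, $H_\tau$ varies by $O(|\tau|^{1+a})$ on the sheet \eqref{sheet}. But on that sheet
\[
\alpha_\tau=-\tau\,\partial_\tau x\,dy=-\tau^a\big(a\,v(y)+o(1)\big)\,dy,
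\]
a contradiction.
\end{proof}

\section{Rational Tails}

Let $u:(E,e_0)\to(Y,p)$ be an immersion of an elliptic curve, and let $e_1,\dots,e_l\ne e_0$ be distinct points of $E$. For each $i$ let $T_i$ be a connected effective cycle of rational curves. We assume that $u(e_i)$ is a smooth point of the support $|T_i|$, lying on a component $R_i$, and that $u$ is transverse to $R_i$ there. We also assume that a neighborhood $U_i$ of $|T_i|$ is symplectically isomorphic to an open subset of a K3 surface. Let $Z$ be the compact set of stable maps obtained by attaching at each $e_i$ a \emph{tail}, that is, a one-pointed genus zero stable map with image cycle $T_i$.

\begin{prop}\label{product}
The set $Z$ is open in $\cM(Y,p)$, and
\[
c(Z)=\prod_ic(T_i,R_i),
\]
where $c(T,R)$ is a non-negative integer depending only on $T$, $R$ and the germ of the symplectic surface along $|T|$.
\end{prop}

\begin{proof}
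Apply Lemma \ref{nosmooth} and curve selection to the part of the domain consisting of the $i$-th tail and a small disc around $e_i$. We obtain:

\smallskip\noindent
$(*)$ In any holomorphic family of surfaces in which $U_i$ does not vary, every map near $Z$ has a tail with cycle $T_i$, attached at the unique point near $e_i$ which maps to $R_i$.
\smallskip

\noindent Since $u$ cannot be deformed through $p$, the set $Z$ is open.

\emph{Step 1: $c(Z)$ depends only on the triples $(U_i,T_i,R_i)$.} Let $S$ be a tubular neighborhood of $E$ with its \'etale map to $Y$. By (C1) we may replace $Y$ by the plumbing of $S$ with disjoint copies of the $U_i$. As a germ, this surface is determined by symplectic isomorphisms of germs $(S,e_i)\to(U_i,o_i)$, where $o_i\in R_i$ is a smooth point of $|T_i|$ and $E$ is made transverse to $R_i$. By $(*)$ and (C2), $c(Z)$ is constant when the gluings, the surface $S$ and the pointed curve $E$ vary holomorphically.

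Any two gluings are joined by a chain of such families. Indeed, we can move $o_i$ along $R_i$. In Darboux charts we can deform a germ $g$ to its linear part through the symplectic germs $z^{-1}g(z\,\cdot)$. Finally, the linear maps satisfying the transversality condition form a Zariski open subset of $SL_2(\C)$.

Next, deformation to the normal cone, with the form $z^{-1}\Omega$ on the fiber over $z$, joins $S$ to $T^*E$. The moduli space of pointed elliptic curves is connected. This proves the claim, and we define $c(T,R)$ to be $c(Z)$ in the case $l=1$.

\emph{Step 2: absorbing one tail.} Let $E=\C/(\Z+\Z\omega)$. The surface $T^*E$ is the central fiber of the family
\[
S_\epsilon=\C^2/\big(\Z(1,\epsilon)+\Z(\omega,0)\big),
\]
on which the standard symplectic form has period $\pm\epsilon\omega$ over $[E]$. Deform $U_1$ inside the Kuranishi family of its K3 surface and keep the other $U_i$ fixed. Plumb these to $S_\epsilon$ using relative Darboux charts, and choose $\epsilon$ so that the period of $[E]+[T_1]$ stays zero. We say that $S_\epsilon$ \emph{compensates} $[T_1]$. Then (C2) applies.

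A very general fiber of the Kuranishi family contains no curves. Take such a fiber and a very general point $p$. If $l=1$, all maps near $Z$ then have smooth domain, and they are immersions by Lemma \ref{general}. By (C3), $c(T_1,R_1)$ is their number, so it is a non-negative integer.

For general $l$, $(*)$ shows that the maps near $Z$ are exactly these $c(T_1,R_1)$ immersions with tails of cycles $T_2,\dots,T_l$ attached. Apply Step 1 to each immersion and use induction on $l$.
\end{proof}

\begin{lemma}\label{values}
For every rational curve $R$ in a K3 surface, $c(R,R)\ge1$, with equality if $R$ is immersed. If $R$ is smooth, then $c(mR,R)=0$ for $m\ge2$.
\end{lemma}

\begin{proof}
For $l=1$ and $T_1=R$ the set $Z$ is one point, and the immersed case is (C3). In general, let $\epsilon$ and $p$ be free parameters in Step 2. Near $Z$ the relative moduli space is finite over the base, and its dimension is at least that of the base minus one. It lies over the smooth hypersurface where the period vanishes, so it covers that hypersurface. Hence $c(R,R)\ge1$.

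The curves counted by $c(mR,R)$ in Step 2 move, so they have non-negative self-intersection. If $R$ is smooth and $m\ge2$, then $(E+mR)^2=2m-2m^2<0$.
\end{proof}

For a rational curve $R$ in a K3 surface $X$ and a class $\gamma\in H^2(X,\Z)$, put
\[
P_R(q)=1+\sum_Tc(T,R)\,q^{[T]},\qquad F_\gamma(q)=\prod_RP_R(q)^{\gamma\cdot R}.
\]
Let $X$ be projective, and let $W_\gamma$ be the number of pointed immersions of elliptic curves of class $\gamma$ through a very general point. Such an immersion meets $R$ in $\gamma\cdot R$ points, each of which may carry a tail. Lemma \ref{general} and Proposition \ref{product} therefore give
\begin{equation}\label{decomp}
\sum_\gamma GW^{\cH}_{\gamma,1}\,q^\gamma=\sum_\gamma W_\gamma\,q^\gamma F_\gamma(q).
\end{equation}

In an irreducible algebraic family of pairs $(X,p)$, the connected components of the moduli spaces of bounded degree move in proper families over a dense open set. By (C2), $W_\gamma$ and $W_\gamma F_\gamma$ are thus the same for all very general members. Since $\log F_\gamma$ is linear in $\gamma$, the same holds for every $F_\gamma$ as soon as the classes with $W_\gamma\ne0$ span $\Pic X\otimes\mathbb Q$. This will be so in the two families where we use it.

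Now let $X$ be very general with $\Pic X=\Z L$. Put $t=q^L$, write $[R]=(\deg R)L$, and define
\[
\Psi(t)=\prod_RP_R^{\deg R},\qquad\text{so that}\qquad F_\gamma=\Psi^{\gamma\cdot L}.
\]
A pointed elliptic curve has $\sigma(k)$ pointed connected \'etale covers of degree $k$. Hence
\begin{equation}\label{WV}
W_r:=W_{rL}=\sum_{k|r}\sigma(k)\,V(n,r/k),
\end{equation}
and \eqref{decomp} becomes \eqref{rel}. All rational curves in the primitive class of a general K3 surface of degree $2n\ge2$ are nodal \cite{c2}, and there are $N_0(n)$ of them \cite{bl}. So $\Psi_1=N_0(n)$ by Lemma \ref{values}.

\section{Specialization of Tails}

We first compare the tails of a K3 surface with those of its deformations. Inequalities between series are meant coefficientwise.

\begin{prop}\label{special}
Let $X$ be a projective K3 surface and $\Lambda\subset\Pic X$ a primitive sublattice. Let $X^{(i)}\to X$ be a sequence of deformations with Picard group $\Lambda$. After passing to a subsequence, the series $F_\gamma$ of $X^{(i)}$ converge coefficientwise to series $F^\Lambda_\gamma$, for all $\gamma\in\Pic X$. Put $\tilde q^\gamma=q^\gamma F_\gamma^\Lambda(q)$. For the rational curves $R\subset X$ there are series $\psi_R$ and $g_R$, with non-negative coefficients and constant term $1$, such that $\psi_R$ involves only classes in $\Lambda$ and
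\[
P_R(q)=\psi_R(q)\,g_R(\tilde q),\qquad P_R\ge\psi_R,\qquad\prod_R\psi_R^{\gamma\cdot R}=F_\gamma^\Lambda .
\]
\end{prop}

\begin{proof}
We work up to a fixed degree with respect to an ample class of $X$, and take $i$ large. Let $U$ be a neighborhood of the union of the rational curves of $X$ up to that degree. Every rational curve $R'\subset X^{(i)}$ in this range is close to a cycle of rational curves on $X$. Let $m_R(R')$ be the multiplicity of $R$ in that cycle, and put $\psi_R=\prod_{R'}P_{R'}^{m_R(R')}$. The last identity holds on $X^{(i)}$ because $\sum_R(\gamma\cdot R)\,m_R(R')=\gamma\cdot R'$.

Plumb $T^*E$ to $U$ at a general point of $R$. Let $Z_\gamma$ consist of $E$ with one tail of class $\gamma$, so that $c(Z_\gamma)$ is the coefficient of $q^\gamma$ in $P_R$. Deform $X$ to $X^{(i)}$ and compensate $\gamma$ as in Step 2 above. The resulting surface depends only on $\gamma$ modulo $\Lambda$. Choose $p$ very general in it.

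Let $g_{R,\gamma'}$ be the number of pointed immersed elliptic curves near $Z_{\gamma'}$, for $\gamma'\in\gamma+\Lambda$. Such a curve meets $R'$ transversally in $m_R(R')+\gamma'\cdot R'$ points. By Lemma \ref{general}, each map near $Z_\gamma$ is one of these curves with tails in $X^{(i)}$ of total class $\gamma-\gamma'$. Conversely, all such maps are near $Z_\gamma$, since any limit of them consists of $E$ and a tail of class $\gamma$. Now (C2) and Proposition \ref{product} give
\[
P_R=\sum_{\gamma'}g_{R,\gamma'}\,q^{\gamma'}\prod_{R'}P_{R'}^{\,m_R(R')+\gamma'\cdot R'} .
\]
This is the first identity. Every summand is non-negative, and the summand $\gamma'=0$ is $\psi_R$, so $P_R\ge\psi_R$. In particular the coefficients of $\psi_R$ are bounded integers. By a diagonal argument they become constant along a subsequence, and then so do those of $F_\gamma$ and $g_R$.
\end{proof}

On an elliptic K3 surface with fiber class $f$, write $F_f=\sum\Theta_\gamma q^\gamma$. Thus $\Theta_\gamma$ counts the tails of total class $\gamma$ on a general fiber. We bound it by counting elliptic curves of fixed modulus.

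\begin{lemma}\label{fixedj}
Let $X$ be an elliptic K3 surface with a section and non-constant $j$-invariant. Let $\beta\in\Pic X$ be primitive, with $\beta^2=2m>0$ and $\beta\cdot f>0$. Then
\[
\sum_{k\ge1}\sigma(k)\,\Theta_{\beta-kf}\le(m+1)\,N_0(m).
\]
\end{lemma}

\begin{proof}
Let $X'$ be a very general deformation of $X$ with Picard group $\Z\beta$. The poles of $j$ on the normalized family of genus one curves in $|\beta|$ lie over rational curves. There are $N_0(m)$ of these, each with $m+1$ nodes \cite{c2,bl}. At such a curve the smoothing parameters of the nodes are local coordinates on $|\beta|$. The genus one curves form the coordinate axes, and $j$ has a simple pole on each axis. So $|\beta|$ contains $(m+1)N_0(m)$ genus one curves with a given general $j$-invariant.

Fix an elliptic curve $E$ with very general invariant $j_0$. For each of the $\sigma(k)$ subgroups $G\subset E$ of order $k$, choose a fiber of $X$ isomorphic to $E/G$ and a very general point $p$ on it. Let $Z$ consist of the cover $E\to E/G$, pointed over $p$, with tails of total class $\beta-kf$. Its contribution $c$ is the coefficient of $q^{\beta-kf}$ in $F_f^k$, so $c\ge k\,\Theta_{\beta-kf}$.

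Let $p$ move in a small disc $\Delta$ transverse to the fiber. By $(*)$, on $X$ the elliptic component of the maps near $Z$ remains a cover of the fiber through $p$. Its $j$-invariant is a non-constant function on $\Delta$ taking the value $j_0$. Take $X'$ close to $X$. As $\beta$ is indecomposable on $X'$, the maps near $Z$ through a very general point are $c$ immersions, by (C2) and (C3). These form a branched cover of $\Delta$ of degree $c$. By Rouch\'e's theorem, $j$ takes each general value near $j_0$ at least $c$ times on this cover.

Each of these curves meets $\Delta$ in at most $k$ points. So we obtain at least $\Theta_{\beta-kf}$ unpointed curves with the given $j$-invariant. Different subgroups $G$ give different curves, because the limits of their normalizations are different stable maps.
\end{proof}

From now on let $X_0$ be a general elliptic K3 surface with Picard lattice
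\[
\langle s,f\rangle\oplus\Z e\oplus\Z D,\qquad s^2=e^2=-2,\quad s\cdot f=1,\quad f^2=0,\quad D^2=-6n,
\]
where $s$ is a section and $f$ is the fiber class. Such surfaces exist (see \cite[Chapter 14]{hu}). They have $16$ moduli, more than any family of isotrivial elliptic K3 surfaces with a section, so $j$ is non-constant. The class $L=s+(n+1)f$ is nef and primitive, with $L^2=2n$ and $L\cdot f=1$. The numbers $\Theta_\gamma$ below refer to $X_0$.

We will use the classical asymptotics
\begin{equation}\label{rad}
N_0(m)\asymp m^{-27/4}e^{4\pi\sqrt m},\qquad N_1(m)=c_1\,m^{-21/4}e^{4\pi\sqrt m}\big(1+O(m^{-1/2})\big),
\end{equation}
where $c_1>0$. They follow from the Rademacher--Zuckerman formula \cite{rz} for the modular forms $1/\Delta$ and $E_4/\Delta$. Indeed, by Ramanujan's differential equations, $264\,N_1(m)+m^2N_0(m)$ is the $m$-th coefficient of $E_4/\Delta$. The main term of $264\,N_1(m)$ is therefore $2\pi m^{-9/2}(I_9-I_{13})(4\pi\sqrt m)$.

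\begin{prop}\label{bound}
We have $\Psi_b\lesssim b^2N_0(b^2n)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{special} to $X_0$ with $\Lambda=\Z L$. It gives $F_f\ge F_f^\Lambda=\Psi$, that is,
\begin{equation}\label{one}
\Psi_b\le\Theta_{bL}.
\end{equation}

Apply it again with $\Lambda=\Z\delta$, where $\delta=e+lf$ and $l\ge1$. The class $\delta$ is effective of square $-2$. A nearby surface with Picard group $\Z\delta$ contains exactly one irreducible curve, which is smooth and rational of class $\delta$. So $F^\Lambda_\gamma=(1+q^\delta)^{\gamma\cdot\delta}$ by Lemma \ref{values}. Writing $\prod_Rg_R^{f\cdot R}=\sum u_\gamma\tilde q^\gamma$, with $u_\gamma\ge0$, we get
\[
F_f=\sum_\gamma u_\gamma\,q^\gamma(1+q^\delta)^{(f+\gamma)\cdot\delta}.
\]
Since $(f+bL-i\delta)\cdot\delta=bl+2i$, it follows that
\begin{equation}\label{two}
\Theta_{bL}=\sum_{i\ge0}u_{bL-i\delta}\binom{bl+2i}{i}\le\sum_{i\ge0}u_{bL-i\delta}\binom{bl+2i}{i+1}\le\Theta_{bL+e+lf}.
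\end{equation}

Finally, let $K=\lceil\sqrt n\rceil+1$ and $\beta=bL+e+Kf$. This class is primitive, and
\[
m=\beta^2/2=b^2n+bK-1\le(b\sqrt n+2)^2 .
\]
By \eqref{one} and \eqref{two}, $\Theta_{\beta-kf}\ge\Psi_b$ for $1\le k<K$. Also $\sum_{k<K}\sigma(k)\ge n/2$. Lemma \ref{fixedj} and \eqref{rad} now give
\[
\Psi_b\le\frac2n\,(m+1)\,N_0(m)\lesssim b^2N_0(b^2n).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{exact}.

\section{Proof of Theorem \ref{main}}

Put $\rho=e^{-4\pi\sqrt n}$, $\Phi=\Psi^{2n}$ and $M_r=GW^{\cH}_{rL,1}$. By \eqref{mcf} and \eqref{rad},
\begin{equation}\label{mr}
m_r:=M_r\rho^r=c_1n^{-21/4}r^{-21/2}\big(1+O(1/r)\big),\qquad m_r\asymp n^{-21/4}r^{-21/2}.
\end{equation}
By Theorem \ref{exact} and \eqref{rad},
\begin{equation}\label{psi}
\Psi_b\rho^b\lesssim n^{-27/4}b^{-23/2},\qquad\Psi_1\rho\asymp n^{-27/4}.
\end{equation}
We define
\[
\lambda=\lambda_n=\log\Phi(\rho),\qquad\mu=1+\rho\,\Phi'(\rho)/\Phi(\rho),\qquad\kappa_n=\mu^{-19/2}.
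\]
Then $\lambda_n\asymp n^{-23/4}$ and $\kappa_n=1+O(n^{-23/4})$ by \eqref{psi}. The relation \eqref{rel} reads
\begin{equation}\label{comp}
\sum_rM_rt^r=\sum_aW_a\,\big(t\,\Phi(t)\big)^a .
\end{equation}

\begin{proof}[Proof of (b)]
By \eqref{comp} we have $V(n,r)\le W_r\le M_r$. By \eqref{mcf} and \eqref{WV}, both $M_r-N_1(r^2n)$ and $W_r-V(n,r)$ are $O(r^{14}e^{-2\pi r\sqrt n})N_1(r^2n)$, hence $O(\lambda)N_1(r^2n)$. So it suffices to prove the two estimates for $W_r/M_r$.

The coefficient of $t^{r+1}$ in \eqref{comp} gives $M_{r+1}\ge2nr\,\Psi_1W_r$. With \eqref{mr} and \eqref{psi}, this is the second estimate.

The first estimate is trivial for bounded $n$, so let $n$ be large. On series without constant term, the norm $\|F\|=\sup_bb^{23/2}|F_b|\rho^b$ satisfies $\|FF'\|\lesssim\|F\|\,\|F'\|$. We have $\|\Psi-1\|\lesssim n^{-27/4}$. Let $\theta_b$ be the coefficient of $t^b$ in $\Phi(\rho t)^{-r}$. The binomial series shows that, for some absolute $C$,
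\[
|\theta_b|\le Kb^{-23/2}\quad(b\ge1),\qquad K=C\lambda r\,e^{C\lambda r},\qquad\sum_{b\ge0}\theta_b=e^{-\lambda r}.
\]
Lagrange inversion in \eqref{comp} gives
\[
\frac{W_r}{M_r}=\sum_{b=0}^{r-1}\frac{(r-b)\,m_{r-b}}{r\,m_r}\,\theta_b .
\]
By \eqref{mr}, the factor multiplying $\theta_b$ is $1+O(b/r)$ for $b\le r/2$, and is $O\big((r/(r-b))^{19/2}\big)$ for $b>r/2$. Hence $W_r/M_r=e^{-\lambda r}+O(K/r)$, as required.

The last assertion of Theorem \ref{main} follows from the two estimates.
\end{proof}

For (a) we fix $n$, and all constants may now depend on it. Lagrange inversion is no longer effective, so we read \eqref{comp} as an averaging identity. Wiener's Tauberian argument will determine local averages of $W_r$. A specialization to Picard rank two will then show that $W_r$ varies slowly. We need a standard large deviation estimate.

\begin{lemma}\label{jump}
Fix $K,\epsilon>0$. Let $\eta_1,\dots,\eta_N$, with $N\le Kr$, be independent random vectors in $\{(x,y)\in\Z^2:|y|\le x\}$ such that $\Prob(\eta_i=(x,y))\le K(1+x)^{-23/2}$. Suppose the first coordinate of $\gamma$ exceeds the expected first coordinate of $\sum\eta_i$ by at least $\epsilon r$. Then $\Prob(\sum\eta_i=\gamma)=O(Nr^{-23/2})$.
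\end{lemma}

\begin{proof}
If some $\eta_i$ has first coordinate larger than $\epsilon r/12$, condition on the other vectors. These events contribute $O(Nr^{-23/2})$. The second moments are uniformly bounded, so Bennett's inequality for the truncated first coordinates bounds the remaining event by $O(r^{-12})$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\xi$ take the value $1+b$ with probability $\Phi_b\rho^b/\Phi(\rho)$. It has mean $\mu>1$ and finite variance, takes the values $1$ and $2$, and satisfies $\Prob(\xi=b)=O(b^{-23/2})$. Let $S_a$ be a sum of $a$ independent copies of $\xi$. Put $x_0=\rho e^\lambda$ and $w_a=W_ax_0^a$. Then \eqref{comp} says that
\begin{equation}\label{avg}
m_r=\sum_aw_a\,\Prob(S_a=r).
\end{equation}
In particular $\sum a\,w_a<\infty$. Write $m_r\sim cr^{-21/2}$. We will prove that
\begin{equation}\label{goal}
w_A\sim c\,\mu^{-19/2}A^{-21/2}\qquad\text{as }A\to\infty .
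\end{equation}
This suffices. Indeed $x_0<1$, since every $W_a\ge1$, so \eqref{WV} and \eqref{goal} give $V(n,r)\sim W_r\sim\kappa_ne^{-\lambda r}M_r$.

\emph{Step 1: local averages.} Sum \eqref{avg} over $r=\mu A+O(\sqrt A)$ and use Chebyshev's inequality. This gives
\begin{equation}\label{mass}
\sum_{|a-A|\le\sqrt A}w_a=O(A^{-10}).
\end{equation}
So the measures $\nu_A=A^{10}\sum_aw_a\,\delta_{(a-A)/\sqrt A}$ on $\mathbb R$ have vague limit points as $A\to\infty$. Each limit point $\nu$ has uniformly bounded mass on unit intervals.

Fix $y\in\mathbb R$ and take $r=\lfloor\mu A+y\sqrt A\rfloor$ in \eqref{avg}. By Lemma \ref{jump}, the terms with $a\le A/2$ contribute $O(A^{-23/2})$. For the other terms we use the local limit theorem, together with the bound
\[
\Prob(S_a=r)\lesssim a^{-1/2}\big(1+(r-\mu a)^2/a\big)^{-1}.
\]
This bound follows by splitting $S_a$ into two halves, applying Chebyshev's inequality to one and the local limit theorem to the other. In view of \eqref{mass} we may pass to the limit, obtaining
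\[
\int\varphi(y-\mu z)\,d\nu(z)=c\,\mu^{-21/2}\qquad\text{for all }y,
\]
where $\varphi$ is the centered Gaussian density with the variance of $\xi$. The Fourier transform of $\varphi$ has no zeros. Hence $\nu$ is $c\mu^{-19/2}$ times Lebesgue measure.

To deduce \eqref{goal}, it is now enough to find, for each large $A$, numbers $w'_a$ such that
\begin{equation}\label{slow}
w_a=w'_a+O(A^{-11}),\qquad w'_{a+1}-w'_a=O(A^{-11})\qquad\text{for }|a-A|\le\sqrt A .
\end{equation}

\emph{Step 2: a surface of Picard rank two.} Let $X_1$ be a very general deformation of $X_0$ with Picard group $\Z L\oplus\Z D$. For $\gamma=xL+yD$ put $\deg\gamma=x=\gamma\cdot f$. Since $\gamma^2=2n(x^2-3y^2)$, no non-zero class has square $0$ or $-2$. So the non-zero effective classes are those with $x>\sqrt3\,|y|$.

The classes $2L+D$, $2L-D$ and $7L+4D$ have the minimal positive square $2n$, hence are indecomposable. Their genus zero and genus one invariants $N_0(n)$ and $N_1(n)$ are non-zero. So they carry elliptic curves through a general point, and they contain rational curves $R_1,R_2,R_3$ respectively. For effective $\gamma$ and any curve $R$ we have
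\begin{equation}\label{ints}
0\le\gamma\cdot R\le4n\deg\gamma\,\deg R,\qquad\gamma\cdot R_i\gtrsim\deg\gamma .
\end{equation}

From now on $W_\gamma$ and $F_\gamma$ refer to $X_1$. Apply Proposition \ref{special} to $X_0$ with $\Lambda=\Z L\oplus\Z D$, and Lemma \ref{fixedj} to the primitive class $\gamma+f$. The coefficient of $q^\gamma$ in $F_f=\prod P_R^{\deg R}$ is then at most
\begin{equation}\label{tailtwo}
\Theta_\gamma\le(nx^2+x+1)\,N_0(nx^2+x)\lesssim x^{-23/2}\rho^{-x},\qquad x=\deg\gamma .
\end{equation}

Next apply Proposition \ref{special} to $X_1$ with $\Lambda=\Z L$. We get $\tilde q^\gamma=q^\gamma\Phi(q^L)^{\deg\gamma}$ and
\[
q^\gamma F_\gamma(q)=\tilde q^\gamma G_\gamma(\tilde q),\qquad G_\gamma=\prod_Rg_R^{\gamma\cdot R}\ge0 .
\]
The substitution $q\mapsto\tilde q$ preserves classes modulo $L$. Extract the multiples of $L$ from \eqref{decomp} for $X_1$ and compare with \eqref{comp}. Writing $[\,\cdot\,]$ for a coefficient, we find
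\[
w_a=\sum_\gamma w_a(\gamma),\qquad w_a(\gamma)=W_\gamma\,x_0^a\,[\tilde q^{\,aL-\gamma}]\,G_\gamma ,
\]
and, for each $\gamma$,
\begin{equation}\label{each}
m_r(\gamma):=W_\gamma\,\rho^r\,[q^{\,rL-\gamma}]\,F_\gamma=\sum_aw_a(\gamma)\,\Prob(S_a=r).
\end{equation}

Evaluate at $q^\delta=\rho^{\deg\delta}$, which means $\tilde q^\delta=x_0^{\deg\delta}$. Let $p_\gamma$ be the resulting value of $W_\gamma q^\gamma F_\gamma$. There are $O(x)$ effective classes of degree $x$, and each has GW-invariant $O(x^{-21/2}\rho^{-x})$ by \eqref{mcf}. So \eqref{decomp} gives $\sum p_\gamma\deg\gamma<\infty$. With these weights, normalizing a non-negative series in $q$ or in $\tilde q$ turns it into a probability law on classes.

\emph{Step 3: curves of small degree.} By \eqref{ints}, $F_\gamma$ is a product of $4n\deg\gamma$ non-negative series, each with constant term $1$ and bounded by $F_f$. By \eqref{tailtwo}, their laws satisfy the hypothesis of Lemma \ref{jump}. Fix $\epsilon>0$ small enough. For $\deg\gamma\le\epsilon A$ and $r\ge A$ the lemma gives
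\[
m_r(\gamma)=O\big(p_\gamma\deg\gamma\cdot A^{-23/2}\big).
\]
For $|a-A|\le\sqrt A+1$ take $r=\lfloor\mu a\rfloor$, so that $\Prob(S_a=r)\gtrsim A^{-1/2}$. Then \eqref{each} yields
\begin{equation}\label{small}
\sum_{\deg\gamma\le\epsilon A}w_a(\gamma)=O(A^{-11}).
\end{equation}

\emph{Step 4: curves of large degree.} The class of $R_i$ is indecomposable and is not a multiple of $L$. So its coefficient in $g_{R_i}$ is $c(R_i,R_i)$, which is positive by Lemma \ref{values}. Since $4R_2+R_3=15L$ and $4R_1+4R_2=16L$, the series $h=g_{R_1}^4g_{R_2}^4g_{R_3}$ has positive coefficients at $15L$ and $16L$. Its law is therefore $\pi B+(1-\pi)B'$, where $0<\pi<1$, $B$ is uniform on $\{15L,16L\}$, and $B'$ is a probability law.

If $\deg\gamma>\epsilon A$, then by \eqref{ints} $G_\gamma$ is $h^{N'}$ times a non-negative series, with $N'\asymp A$ independent of $\gamma$. Except with probability exponentially small in $A$, at least $N=\lfloor\pi N'/2\rfloor$ of these $N'$ factors use the law $B$. Sum over $\gamma$ and restrict to $\Z L\cong\Z$. Up to an exponentially small error we obtain
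\[
\sum_{\deg\gamma>\epsilon A}w_a(\gamma)=w'_a,\qquad w'=u*B^{*N}\le w,
\]
where $u$ is a positive measure on $\Z$ of bounded total mass. With \eqref{small}, this proves the first part of \eqref{slow}.

The binomial law $B^{*N}$ has mean $31N/2$ and variance $N/4$. So \eqref{mass} and the inequality $w'\le w$ show that $u$ has mass $O(A^{-10})$ on every interval of length $\sqrt A$ within distance $A/2$ of $A-31N/2$. The rest of $u$ has an exponentially small effect on $w'$ near $A$. The first differences of $B^{*N}$ are $O\big(A^{-1}(1+i^2)^{-1}\big)$ at distance $i\sqrt A$ from its mean. Summing over the intervals gives $w'_{a+1}-w'_a=O(A^{-11})$. This proves \eqref{slow}, and hence the theorem.
\end{proof}

\begin{thebibliography}{KMPS}

\bibitem[BL]{bl} J. Bryan and N.C. Leung, {\em The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. {\bf 13} (2000), 371--410.

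\bibitem[C1]{c1} X. Chen, {\em Rational curves on K3 surfaces}, J. Algebraic Geom. {\bf 8} (1999), 245--278.

\bibitem[C2]{c2} X. Chen, {\em A simple proof that rational curves on K3 are nodal}, Math. Ann. {\bf 324} (2002), 71--104.

\bibitem[CGL]{cgl} X. Chen, F. Gounelas and C. Liedtke, {\em Curves on K3 surfaces}, Duke Math. J. {\bf 171} (2022), 3283--3362.

\bibitem[D]{de} T. Dedieu, {\em Enumerative geometry of K3 surfaces}, arXiv:2603.11136.

\bibitem[Ga]{ga} A. Gathmann, {\em The number of plane conics 5-fold tangent to a given curve}, Compos. Math. {\bf 141} (2005), 487--501.

\bibitem[G]{go} L. G\"ottsche, {\em A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. {\bf 196} (1998), 523--533.

\bibitem[H]{hu} D. Huybrechts, {\em Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KMPS]{kmps} A. Klemm, D. Maulik, R. Pandharipande and E. Scheidegger, {\em Noether-Lefschetz theory and the Yau-Zaslow conjecture}, J. Amer. Math. Soc. {\bf 23} (2010), 1013--1040.

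\bibitem[L]{le} J. Lee, {\em Family Gromov-Witten invariants for K\"ahler surfaces}, Duke Math. J. {\bf 123} (2004), 209--233.

\bibitem[LL]{ll} J. Lee and N.C. Leung, {\em Counting elliptic curves in K3 surfaces}, J. Algebraic Geom. {\bf 15} (2006), 591--601.

\bibitem[LT]{lt} J. Li and G. Tian, {\em Virtual moduli cycles and Gromov-Witten invariants of general symplectic manifolds}, in Topics in symplectic 4-manifolds, International Press, 1998, 47--83.

\bibitem[MP]{mp} D. Maulik and R. Pandharipande, {\em Gromov-Witten theory and Noether-Lefschetz theory}, Clay Math. Proc. {\bf 18} (2013), 469--507.

\bibitem[OP]{op} G. Oberdieck and R. Pandharipande, {\em The multiple cover formula for K3 and abelian surfaces}, arXiv:2605.30008.

\bibitem[PT]{pt} R. Pandharipande and R.P. Thomas, {\em The Katz-Klemm-Vafa conjecture for K3 surfaces}, Forum Math. Pi {\bf 4} (2016), e4.

\bibitem[PY]{py} R. Pandharipande and Q. Yin, {\em Relations in the tautological ring of the moduli space of K3 surfaces}, J. Eur. Math. Soc. {\bf 22} (2020), 213--252; arXiv:1607.08758.

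\bibitem[RZ]{rz} H. Rademacher and H.S. Zuckerman, {\em On the Fourier coefficients of certain modular forms of positive dimension}, Ann. of Math. {\bf 39} (1938), 433--462.

\bibitem[W]{wu} B. Wu, {\em The number of rational curves on K3 surfaces}, Asian J. Math. {\bf 11} (2007), 635--650.

\bibitem[YZ]{yz} S.T. Yau and E. Zaslow, {\em BPS states, string duality, and nodal curves on K3}, Nuclear Phys. B {\bf 471} (1996), 503--512.

\end{thebibliography}
\end{document}
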